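\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\nn}{\langle\mathbf{n}\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Summing operators and unconditional bases]{Absolutely summing operators and unconditional bases in Bergman and Hardy spaces on bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\D$ be an irreducible bounded symmetric domain of rank at least two. We prove that, for $p$ beyond an explicit exponent, the Bergman spaces $A^p_\alpha$ and the Hardy space $H^p$ of $\D$ carry absolutely summing operators that do not factor through $L^1$. These spaces therefore have no unconditional basis. On the Lie ball in $\C^d$ the Bergman exponent is sharp: $A^p$ is isomorphic to $\ell^p$ if and only if $p<\frac{3d-2}{d-2}$. Unconditional bases also fail to exist on some smoothly bounded convex domains. Finally, we show that Hu and Wang's description of summing Toeplitz operators extends to strongly pseudoconvex domains, but holds on the Lie ball only for $\frac{3d-2}{2d}<p<\frac{3d-2}{d-2}$.
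\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $G$ be a bounded domain in $\C^d$ and $dv$ its volume measure, scaled to have mass one. For $1\le p<\infty$, the Bergman space $A^p=A^p(G)$ is the subspace of holomorphic functions in $L^p=L^p(G,dv)$. We denote by $K(z,w)=K_w(z)$ the reproducing kernel of $A^2$, by $P$ the orthogonal projection onto $A^2$, and by $p'$ the exponent conjugate to $p$. Put $d\lambda(z)=K(z,z)\,dv(z)$. The Berezin transform and the Toeplitz operator of a finite positive measure $\mu$ are
\[
\widetilde\mu(z)=\int_G\frac{|K(z,w)|^2}{K(z,z)}\,d\mu(w),\qquad
T_\mu f(z)=\int_G K(z,w)f(w)\,d\mu(w).
\]
We use $T_\mu$ only on domains where each $K_z$ is bounded and $H^\infty$ is dense in $A^p$. It is defined on $H^\infty$ and extended by continuity when possible.

The letter $\D$ stands for an irreducible bounded symmetric domain in $\C^d$, in its circular convex realization, with rank $r\ge2$ and characteristic multiplicities $a,b$. Set
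\[
m=\frac{(r-1)a}{2},\qquad g=2m+2+b,\qquad p_\D=1+\frac gm .
\]
Then $d=r(m+1+b)$ and $K(z,w)=h(z,w)^{-g}$, where $h$ is the Jordan triple determinant. The domain is of tube type when $b=0$. For example, the contractive $r\times(r+b)$ matrices have $a=2$. The Lie ball in $\C^d$, $d\ge3$, has $r=2$, $a=d-2$, $b=0$ and $p_\D=\frac{3d-2}{d-2}$.

For $\alpha>-1$, let $A^p_\alpha$ be the Bergman space of the probability measure $dv_\alpha=c_\alpha h(z,z)^\alpha dv$. Let $S$ be the Shilov boundary and $\sigma$ its invariant probability measure. The Hardy space $H^p$ is the closure of the polynomials in $L^p(S,\sigma)$.

\begin{definition}
Let $1\le s<\infty$. An operator $A:X\to Y$ between Banach spaces is $s$-summing if there is $C$ with
\[
\sum_j\|Ax_j\|^s\le C^s\sup_{\|x^*\|\le1}\sum_j|x^*(x_j)|^s
\]
for all finite families $(x_j)$ in $X$. The least $C$ is $\pi_s(A)$. The space $X$ has the Gordon--Lewis property if every $1$-summing operator $X\to\ell^2$ factors through an $L^1$-space.
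\end{definition}

Gordon and Lewis \cite{GL74} showed that every complemented subspace of a Banach lattice has this property, and so does every space with an unconditional basis. Pe\l czy\'nski used it to prove that the disc algebra has no unconditional basis \cite{Pe77}. Pisier \cite{Pi78} and Kwapie\'n and Pe\l czy\'nski \cite{KP80} applied it to translation invariant spaces.

For finite $p$, the classical spaces of holomorphic functions behave well. The Bergman spaces of the disc are isomorphic to $\ell^p$ \cite{LP71}, those of the ball have atomic decompositions \cite{CR80}, and the Hardy spaces of the ball are isomorphic to those of the disc \cite{Wo83}. Recent work on summing operators \cite{LR18,HJLL24,FHWZ} rests on comparison with diagonal operators. In this line, Hu and Wang \cite{HW} proved on the unit ball that, for $1<p<\infty$ and $1\le s<\infty$,
\begin{equation}\label{HW}
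\pi_s(T_\mu:A^p\to A^p)\simeq\|\widetilde\mu\|_{L^\kappa(d\lambda)},\qquad
\kappa=\begin{cases}2,&p\le2,\\ \max\{p',\min\{s,p\}\},&p\ge2.\end{cases}
\end{equation}
They ask what happens on other domains. They assert that their argument carries over to bounded symmetric domains, and they leave the strongly pseudoconvex case open.

In higher rank, $P$ is unbounded on $L^p$ unless $p_\D'<p<p_\D$, and its boundedness is closely tied to duality and to decompositions into Bergman kernels; see \cite{BB95,BBGRS10,CP23}. But the failure of one projection, or of one system of atoms, does not determine the Banach space. On the disc, for instance, $P$ is unbounded on $L^1$ although $A^1$ is isomorphic to $\ell^1$. Our main theorem shows that in higher rank the spaces themselves change.

\begin{theorem}\label{THM1}
Let $\D$ be an irreducible bounded symmetric domain of rank $r\ge2$. Let $X=A^p_\alpha$ and $\omega=g+\alpha$, or let $X=H^p$ and $\omega=d/r$. Put
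\[
p_*=1+\frac{\max\{\omega,\,m+2\}}{m}.
\]
\begin{enumerate}
\item If $p_*<p<\infty$, then $X$ fails the Gordon--Lewis property. In particular, $X$ has no unconditional basis and is not isomorphic to a complemented subspace of any Banach lattice.
\item If $p_*\le p<\infty$, then $X$ is not isomorphic to a complemented subspace of any $L^p$-space. In particular, it is isomorphic to neither $\ell^p$ nor $L^p[0,1]$.
\end{enumerate}
\end{theorem}

For the unweighted Bergman space $p_*=p_\D$, and for the Hardy space of a domain of tube type $p_*=2+2/m$. On the $2\times2$ matrix ball these exponents are $5$ and $4$. We know of no earlier example, with $p$ finite, of a Bergman space of a convex domain or a Hardy space of a symmetric domain without an unconditional basis. The next theorem addresses sharpness, and shows that the singularities of $\partial\D$ can be dispensed with.

\begin{theorem}\label{THM2}
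Let $1\le p<\infty$ and $d\ge3$.
\begin{enumerate}
\item On the Lie ball in $\C^d$, the space $A^p$ is isomorphic to $\ell^p$ if and only if it is complemented in $L^p$, and this happens if and only if $p<\frac{3d-2}{d-2}$.
\item A bounded symmetric domain is a product of balls if and only if its Bergman spaces $A^q$, $1<q<\infty$, all have unconditional bases.
\item There is a bounded convex domain $G\subset\C^d$ with $C^\infty$ boundary such that both conclusions of Theorem \ref{THM1} hold for $X=A^p(G)$, with $p_*=\frac{3d-2}{d-2}$.
\end{enumerate}
\end{theorem}

The same estimates answer the question about Toeplitz operators. They show in particular that \eqref{HW} does not extend to all bounded symmetric domains.

\begin{theorem}\label{THM3}
Let $1<p<\infty$.
\begin{enumerate}
\item Let $G$ be a bounded symmetric domain or a smoothly bounded strongly pseudoconvex domain. If $P$ is bounded on $L^p$, as it always is in the second case, then \eqref{HW} holds for all $1\le s<\infty$.
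\item On $\D$, if $p\le p_\D'$, there is $\mu\ge0$ with $\widetilde\mu\in L^1(d\lambda)\cap L^\infty$ such that $T_\mu$ is unbounded on $A^p$.
\item If $\D$ is of tube type and $p\ge p_\D$, there is $\mu\ge0$ with $\widetilde\mu\notin L^{p'}(d\lambda)$ such that $T_\mu$ is $p'$-summing on $A^p$.
\end{enumerate}
On the Lie ball, \eqref{HW} therefore holds for all $s$ if and only if $\frac{3d-2}{2d}<p<\frac{3d-2}{d-2}$.
\end{theorem}

The proof of Theorem \ref{THM1} studies the dilations $f\mapsto f(\rho\,\cdot)$ as operators into a Hilbert space. An inequality of Hardy--Littlewood type bounds their summing norms. It takes the role that Paley's inequality has in Pe\l czy\'nski's argument. Unconditional structure would then bound a certain trace by the norm of a random power series. In rank at least two the trace is too large, and the excess comes from the polynomials whose signature has a small last entry.

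Section 2 collects the tools. Theorems \ref{THM1} and \ref{THM2} are proved in Section 3, and Theorem \ref{THM3} in Section 4. Section 5 lists what remains open. We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the functions, the measures and the parameter $k$ below, and $A\simeq B$ if also $B\lesssim A$.

\section{Preliminaries}

We first recall results of Faraut and Kor\'anyi \cite{FK90,FK94}. The polynomials on $\C^d$ split into spaces $\mathcal P_\n$ indexed by partitions $\n=(n_1\ge\dots\ge n_r\ge0)$. The elements of $\mathcal P_\n$ are homogeneous of degree $|\n|=\sum n_j$. If $K_\n$ is the reproducing kernel of $\mathcal P_\n$ for the Fischer norm $\|\cdot\|_F$, then
\begin{equation}\label{FK}
h(z,w)^{-\nu}=\sum_\n(\nu)_\n K_\n(z,w),\qquad (\nu)_\n=\prod_{j=1}^r\Big(\nu-\frac{(j-1)a}2\Big)_{n_j}.
\end{equation}
For $\nu>m$ this is the kernel of a Hilbert space $\Hh_\nu$ with $\|f\|_{\Hh_\nu}^2=\sum_\n\|f_\n\|_F^2/(\nu)_\n$.

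Write $\sigma_\omega=v_\alpha$ when $\omega=g+\alpha$, and $\sigma_\omega=\sigma$ when $\omega=d/r$. Let $X^p_\omega$ be the corresponding Bergman or Hardy space. Then $X^2_\omega=\Hh_\omega$ isometrically. The sub-mean value inequality at $0$, transported by automorphisms, gives
\begin{equation}\label{point}
|f(z)|\le h(z,z)^{-\omega/p}\|f\|_{X^p_\omega}.
\end{equation}
Moreover $h(\rho u,\rho u)=(1-\rho^2)^r$ for $u\in S$, and $(1-\rho^2)^r\le h(z,z)\le1$ on $\rho\D$.

Put $\nn=\prod_j(n_j+1)$. Stirling's formula shows that
\begin{equation}\label{poch}
(\tau)_\n/(\nu)_\n\simeq\nn^{\tau-\nu},
\end{equation}
uniformly for $\tau,\nu$ in compact subsets of $(m,\infty)$. As $\tau\downarrow m$, only the factor with $j=r$ degenerates. Since $(x)_n=x(x+1)_{n-1}$, the lower bound in \eqref{poch} survives with the extra factor $\min\{1,\tau-m\}$.

Fix a maximal tripotent $e\in S$. Let $\Theta$ be the Peirce projection onto the complexified Euclidean Jordan algebra with unit $e$. Then $\D_0=\Theta\D\subset\D$ is a domain of tube type with the same $r$ and $a$, and its Shilov boundary $S_0$ lies in $S$. If $\D$ is of tube type, then $\D_0=\D$. \emph{From now on $\mathcal P_\n$, $K_\n$ and $\Hh_\nu$ refer to $\D_0$.} We have $h(z,w)=h(\Theta z,w)$ for $w\in\D_0$. Comparing reproducing kernels, we get
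\begin{equation}\label{lift}
\int|f\circ\Theta|^2\,d\sigma_\omega=\|f\|_{\Hh_\omega}^2
\end{equation}
for $f$ holomorphic near $\overline{\D_0}$. The dimension $d_\n$ of $\mathcal P_\n$ satisfies $K_\n(e,e)=d_\n/(m+1)_\n$ and (see \cite{Up83,FK94})
\begin{equation}\label{dim}
d_\n=\prod_{i<j}\frac{n_i-n_j+\frac a2(j-i)}{\frac a2(j-i)}\cdot
\frac{(\frac a2(j-i+1))_{n_i-n_j}}{(\frac a2(j-i-1)+1)_{n_i-n_j}}
\simeq\prod_{i<j}(n_i-n_j+1)^a .
\end{equation}

Throughout, $k\ge3$ is an integer and $\rho=(1-1/k)^{1/2}$. For real $\theta$ define
\[
\Sigma_k(\theta)=\sum_\n d_\n\nn^\theta\rho^{2|\n|},\qquad
L_k(\theta)=\sum_{j=1}^k\frac1j\Big(\frac jk\Big)^{\theta+1}.
\]
The function $L_k$ is decreasing and $L_k(\theta)\ge k^{-\theta-1}$. Also $L_k(\theta)\simeq\log k$ when $|\theta+1|\le1/\log k$. Integrating \eqref{FK} and using \eqref{lift} and \eqref{poch}, we obtain, locally uniformly in $t>m$,
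\begin{equation}\label{moment}
\int h(\rho\Theta z,\rho\Theta z)^{-t}\,d\sigma_\omega(z)
=\sum_\n d_\n\frac{(t)_\n}{(\omega)_\n}\rho^{2|\n|}\simeq\Sigma_k(t-\omega).
\end{equation}

\begin{lemma}\label{series}
Uniformly for $\theta$ in bounded sets, $\Sigma_k(\theta)\gtrsim k^{r(\theta+m+1)}L_k(\theta)$. If $\theta\ge-1$, then also $\Sigma_k(\theta)\lesssim k^{r(\theta+m+1)}\log k$.
\end{lemma}

\begin{proof}
Keep only the partitions with $2(r-j)k\le n_j<(2(r-j)+1)k$ for $1\le j\le r$. For these, $\rho^{2|\n|}\simeq1$, and $d_\n\simeq k^{rm}$ by \eqref{dim}. Their contribution is comparable to $k^{rm+(r-1)(\theta+1)}\sum_{j=1}^kj^\theta$, which is the lower bound.

For the upper bound, use $d_\n\lesssim\prod_j(n_j+1)^{a(r-j)}$ and sum over each $n_j\ge0$ separately. An index $j<r$ contributes $O(k^{\theta+1+a(r-j)})$, and $j=r$ contributes $O(k^{\theta+1}\log k)$. Finally, $\sum_ja(r-j)=rm$.
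\end{proof}

We need the following facts about summing operators.

(1) \textbf{Domination.} If $\|Ax\|^s\le\int|\phi_u(x)|^s\,d\gamma(u)$ for a probability measure $\gamma$ and functionals with $\|\phi_u\|\le C$, then $\pi_s(A)\le C$.

(2) \textbf{Maurey's theorem} \cite[Corollary 11.16]{DJT95}. If $X$ has cotype $p>2$, in particular if $X\subset L^p$, and if $1<s<p'$, then every $s$-summing operator on $X$ is $1$-summing. Hence $\pi_1(A)\le C(X,s)\pi_s(A)$ for $A:X\to\ell^2$.

(3) \textbf{Garling's theorem} \cite{Ga74}. The diagonal operator on $\ell^p$ with entries $(c_j)$ has $s$-summing norm comparable to $\|c\|_{\ell^\kappa}$, with $\kappa$ as in \eqref{HW}.

(4) \textbf{Gordon--Lewis constant} \cite[Chapter 17]{DJT95}. If $X$ has the Gordon--Lewis property, the factorization $A=TU$ through $L^1$ can be chosen with $\|T\|\|U\|\le C(X)\pi_1(A)$.

The next lemma is a form of the trace inequalities of Gordon and Lewis \cite{GL74} and of Kwapie\'n \cite{Kw72}.

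\begin{lemma}\label{trace}
Let $2<p<\infty$. Let $A:X\to\ell^2$ be an operator, let $(x_i)$ be a finite family in $X$, and let $(u_i)$ be orthonormal in $\ell^2$. Put $M=(\mathbb E\|\sum\varepsilon_ix_i\|^p)^{1/p}$, with independent random signs $\varepsilon_i$. Then
\[
\Big|\sum_i\langle Ax_i,u_i\rangle\Big|\le C\,\pi_s(A)\,M,
\]
with $C=C(X,p,s)$, in each of the following cases:
\begin{enumerate}
\item[(a)] $X\subset L^p$ has the Gordon--Lewis property and $1<s<p'$;
\item[(b)] $X$ is isomorphic to a complemented subspace of an $L^p$-space and $s=p'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $A=TU$ with $U:X\to L^q$ and $T:L^q\to\ell^2$, where $q=1$ or $q=p$. Put $W=(\sum|T^*u_i|^2)^{1/2}$. The inequalities of Cauchy--Schwarz, H\"older and Khinchine give
\[
\Big|\sum_i\langle Ax_i,u_i\rangle\Big|\le\Big\|\Big(\sum_i|Ux_i|^2\Big)^{1/2}\Big\|_q\|W\|_{q'}\lesssim\|U\|\,M\,\|W\|_{q'} .
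\]
Note that $W$ is the pointwise supremum of $|T^*u|$ over the unit vectors $u$ in the span of the $u_i$. In case (a) take $q=1$. Then $\|W\|_\infty\le\|T\|$, and facts (4) and (2) finish the proof.

In case (b), factor the identity of $X$ as $RU$ through $L^p$ and put $T=AR$. Let $E_j$ be finitely many disjoint sets and let $u^{(j)}$ be unit vectors. Choose unit vectors $f_j\in L^p$, supported in $E_j$, that norm $\chi_{E_j}T^*u^{(j)}$. Since $\sum_j|\langle f_j,\phi\rangle|^{p'}\le\|\phi\|_{p'}^{p'}$ for all $\phi\in L^{p'}$,
\[
\sum_j\int_{E_j}|T^*u^{(j)}|^{p'}\le\sum_j\|Tf_j\|^{p'}\le\pi_{p'}(T)^{p'} .
\]
Taking the supremum gives $\|W\|_{p'}\le\pi_{p'}(T)\le\|R\|\pi_{p'}(A)$.
\end{proof}

The last two lemmas are known, and are used only for the positive statements.

\begin{lemma}\label{LP}
If $A^p(G)$ is complemented in $L^p(G)$, then it is isomorphic to $\ell^p$.
\end{lemma}

\begin{proof}
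We follow \cite{LP71}. Let $Q$ be the projection. The unit ball of $A^p$ is equicontinuous on compact sets. So there is a countable partition of $G$ whose conditional expectation $\mathcal E$ satisfies $\|f-\mathcal Ef\|_p\le\|f\|_p/(2\|Q\|)$ on $A^p$. Then $Q\mathcal E$ is invertible on $A^p$, and $A^p$ is isomorphic to a complemented subspace of $\ell^p$. Every infinite-dimensional complemented subspace of $\ell^p$ is isomorphic to $\ell^p$ \cite{Pe60}.
\end{proof}

\begin{lemma}\label{Lie}
On the Lie ball, $P$ is bounded on $L^p$ for $p_\D'<p<p_\D$, and $A^p$ is complemented in $L^p$ for $1\le p<p_\D$.
\end{lemma}

\begin{proof}
For the tube over the Lorentz cone, the first statement is the theorem of Bonami and Nana \cite{BN15}, which rests on \cite{BBGR04,BD15}. It passes to the Lie ball by the transfer principle of \cite{BB95}, as follows. Given $z_0,w_0\in\overline\D$, choose $|\zeta|=1$ with $h(z_0,\zeta e)h(w_0,\zeta e)\ne0$. The Cayley transform with pole $\zeta e$ has Jacobian a constant multiple of $h(\cdot,\zeta e)^{-g}$, which is bounded above and below near $z_0$ and $w_0$. Thus $P$, localized near $(z_0,w_0)$, is bounded, and compactness completes the argument.

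This also proves the second statement for $p\ge2$. For $1\le p\le2$, a Bergman projection with a large enough weight is a bounded projection of $L^p$ onto $A^p$ on the tube \cite[Section 2]{BBGRS10}. The Cayley transform induces an isometry of the $L^p$-spaces that preserves holomorphy.
\end{proof}

\section{Proof of Theorems \ref{THM1} and \ref{THM2}}

We start with the inequality of Hardy--Littlewood type. Its proof uses an analytic family of Riesz potentials, in the manner of Strichartz \cite{St77}, and we claim no novelty for it.

\begin{lemma}\label{HL}
Let $1<s<2$ and $\nu=2(m+1)/s$. If $f$ is holomorphic near $\overline{\D_0}$, then $\|f\|_{\Hh_\nu}\lesssim\|f\|_{L^s(S_0)}$.
\end{lemma}

\begin{proof}
Let $V$ be the Euclidean Jordan algebra of $\D_0$, with cone $\Omega$ and determinant $\Delta$. For $\re\zeta>m$ and $\re y\in\Omega$ we have \cite[Chapter VII]{FK94}
\begin{equation}\label{gamma}
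\int_\Omega \exp(-\langle y,x\rangle)\Delta(x)^{\zeta-m-1}dx=\Gamma_\Omega(\zeta)\Delta(y)^{-\zeta},
\end{equation}
where $\Gamma_\Omega(\zeta)$ is a constant times $\prod_j\Gamma(\zeta-(j-1)a/2)$. For $\epsilon>0$ let $U_\zeta$ be the Fourier multiplier on $V$ with symbol
\[
\Delta(\epsilon e+i\xi)^{-\zeta}=\prod_j(\epsilon+i\xi_j)^{-\zeta},
\]
where the $\xi_j$ are the eigenvalues of $\xi$. For $\re\zeta\ge0$ the symbol is bounded by $\epsilon^{-r\re\zeta}\exp(\pi r|\im\zeta|/2)$. In particular, on $\re\zeta=0$ we have an $L^2$ bound independent of $\epsilon$. On $\re\zeta=m+1$, formula \eqref{gamma} shows that $U_\zeta$ is convolution with a function bounded by $|\Gamma_\Omega(\zeta)|^{-1}\le C\exp(C|\im\zeta|)$. By Stein's interpolation theorem, $U_\gamma:L^s\to L^{s'}$ is bounded uniformly in $\epsilon$, where
\[
\gamma=(m+1)(2/s-1)=\nu-m-1 .
\]

Let $F\in L^2(V)\cap L^s(V)$ have spectrum in $\overline\Omega$. Apply this bound to $F(x)\exp(i\eta\tr x)$ with $\eta>0$, and pair the result with the same function. This gives
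\[
\Big|\int_\Omega|\widehat F(\xi)|^2\Delta\big(\epsilon e+i(\xi+\eta e)\big)^{-\gamma}d\xi\Big|\lesssim\|F\|_s^2 .
\]
As $\epsilon\to0$, the symbol converges boundedly on $\Omega$ to a unimodular constant times $\Delta(\xi+\eta e)^{-\gamma}$. Letting $\eta\to0$ next, we find by monotone convergence that
\begin{equation}\label{tube}
\int_\Omega|\widehat F(\xi)|^2\Delta(\xi)^{-\gamma}d\xi\lesssim\|F\|_s^2 .
\end{equation}

Now let $c(z)=(z-ie)(z+ie)^{-1}$ be the Cayley transform of $V+i\Omega$ onto $\D_0$, and put
\[
F(z)=f(c(z))\,\Delta\Big(\frac{z+ie}{2i}\Big)^{-\nu}.
\]
We use two standard properties of $c$ \cite[Chapters X and XIII]{FK94}. First, the invariant measure of $S_0$ corresponds to a multiple of $|\Delta(x+ie)|^{-2(m+1)}dx$. So $\|F\|_{L^s(V)}$ is a constant times $\|f\|_{L^s(S_0)}$. Second, $f\mapsto F$ is unitary from $\Hh_\nu$ onto the space with reproducing kernel $\Delta((z-\bar w)/2i)^{-\nu}$. By \eqref{gamma}, the squared norm in that space is a constant times the left side of \eqref{tube}. Since $\nu\ge m+1$, the function $F$ is a bounded holomorphic function times a Szeg\H{o} kernel. It therefore lies in the Hardy space $H^2$ of the tube, and \eqref{tube} applies.
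\end{proof}

\begin{proof}[Proof of Theorem \ref{THM1}]
Let $X=X^p_\omega$ with $p\ge p_*$, so that $p>2$. Let $1<s\le p'$ and $\nu=2(m+1)/s$.

\textbf{Step 1: a summing operator.}
Define $A:X\to\Hh_\nu$ by $Af(w)=f(\rho w)$ for $w\in\D_0$. By Lemma \ref{HL} and \eqref{point},
\begin{equation}\label{eval}
\|Af\|_{\Hh_\nu}\lesssim\|f(\rho\,\cdot)\|_{L^s(S_0)},\qquad
\sup_{u\in S_0}|f(\rho u)|\lesssim k^{r\omega/p}\|f\|_X .
\end{equation}
By domination,
\begin{equation}\label{pis}
\pi_s(A)\lesssim k^{r\omega/p}.
\end{equation}

\textbf{Step 2: a random series.}
Let $\tau$ range over a bounded set, subject to
\begin{equation}\label{tau}
\tau>m,\qquad \frac{\tau p}2-\omega\ge-1 .
\end{equation}
Choose a Fischer orthonormal basis $(e_{\n,i})_{i\le d_\n}$ of each $\mathcal P_\n$, and set
\[
x_{\n,i}=\rho^{|\n|}(\tau)_\n^{1/2}\,e_{\n,i}\circ\Theta\in X,\qquad
u_{\n,i}=(\nu)_\n^{1/2}e_{\n,i}\in\Hh_\nu .
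\]
The $u_{\n,i}$ are orthonormal, and $\langle Ax_{\n,i},u_{\n,i}\rangle=\rho^{2|\n|}((\tau)_\n/(\nu)_\n)^{1/2}$. By \eqref{poch}, the remark after it, and Lemma \ref{series},
\begin{equation}\label{lower}
\sum_{\n,i}\langle Ax_{\n,i},u_{\n,i}\rangle
\gtrsim\min\{1,\tau-m\}^{1/2}\,k^{r(\frac\tau2+\frac{m+1}{s'})}\,L_k\Big(\frac{\tau-\nu}2\Big).
\end{equation}
On the other hand, \eqref{FK} gives $\sum|x_{\n,i}(z)|^2=h(\rho\Theta z,\rho\Theta z)^{-\tau}$. The number $\tau p/2$ stays in a compact subset of $(m,\infty)$. For every finite subfamily, Khinchine's inequality, \eqref{moment} and Lemma \ref{series} yield
\begin{equation}\label{upper}
\mathbb E\Big\|\sum\varepsilon_{\n,i}x_{\n,i}\Big\|_X^p
\lesssim\Sigma_k\Big(\frac{\tau p}2-\omega\Big)\lesssim k^{r(\frac{\tau p}2-\omega+m+1)}\log k .
\end{equation}

\textbf{Step 3: comparison.}
Suppose that $X$ and $s$ fall under one of the two cases of Lemma \ref{trace}. Apply that lemma to finite subfamilies and insert \eqref{pis}, \eqref{lower} and \eqref{upper}. We obtain, for all $k$,
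\begin{equation}\label{key}
\min\{1,\tau-m\}^{1/2}\,L_k\Big(\frac{\tau-\nu}2\Big)\lesssim k^{r(m+1)(\frac1p-\frac1{s'})}(\log k)^{1/p}.
\end{equation}
Put
\[
\tau_0=\frac{2(m+1)}{p'}-2=2m-\frac{2(m+1)}p .
\]
The hypothesis $p\ge p_*$ says precisely that $\tau_0\ge m$ and $\tau_0p/2-\omega\ge-1$. Both inequalities are strict when $p>p_*$.

To prove (2), assume that $X$ is isomorphic to a complemented subspace of an $L^p$-space. Take $s=p'$ and $\tau=\tau_0+1/\log k$. Then \eqref{tau} holds, $\tau-m\ge1/\log k$, and $(\tau-\nu)/2=-1+1/(2\log k)$. So \eqref{key} gives $(\log k)^{1/2}\lesssim(\log k)^{1/p}$, which is false for $p>2$.

To prove (1), assume that $p>p_*$ and that $X$ has the Gordon--Lewis property. Fix $\delta>0$ so small that $\tau=\tau_0-2\delta$ satisfies \eqref{tau}. Then fix $s<p'$ so close to $p'$ that $r(m+1)(1/p-1/s')<\delta$. Since $\nu>\tau_0+2$, we have $L_k((\tau-\nu)/2)\ge L_k(-1-\delta)\ge k^\delta$. This contradicts \eqref{key} for large $k$.
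\end{proof}

\begin{proof}[Proof of Theorem \ref{THM2}]
Part (1) follows from Lemmas \ref{LP} and \ref{Lie} and Theorem \ref{THM1}(2).

For (2), on a product of balls $P$ is bounded on $L^q$ for all $1<q<\infty$, so $A^q$ is isomorphic to $\ell^q$. Any other bounded symmetric domain has an irreducible factor $\D$ of rank at least two. Setting the other variables equal to zero shows that $A^q(\D)$ is complemented in its Bergman space. Now apply Theorem \ref{THM1}(1).

For (3), let $\eta$ be a smooth convex function on $[0,\infty)$ with $\eta=0$ on $[0,\frac12]$ and $\eta(t)=t-1$ for $t\ge2$. Then $t-1\le\eta(t)\le t$. Put $\epsilon_j=2^{-j^2}$ and
\[
\phi(t)=\sum_{i\ge1}\epsilon_i^{\,i+1}\eta(t/\epsilon_i),\qquad
G=\big\{(z_1,z')\in\C^d:\ \phi(|\im z'|)+\eta(|z|)^2<\im z_1\big\}.
\]
The series for $\phi(|\im z'|)$ converges locally uniformly with all derivatives. Thus $G$ is the set where a smooth convex function is negative, and it is bounded and nonempty. Hence $G$ is convex with smooth boundary.

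With $C_j=\sum_{i>j}\epsilon_i^{\,i}$ we have
\[
\phi(t)\ge C_j(t-\epsilon_{j+1})\quad(t\ge0),\qquad \phi(t)\le C_jt\quad(0\le t\le\epsilon_j/2).
\]
Let $\delta_j=(\epsilon_j\epsilon_{j+1})^{1/2}$ and $\Phi_j(z)=\delta_j^{-1}(z_1/C_j+i\epsilon_{j+1},\,z')$. By the first inequality, $\Phi_j(G)$ lies in the tube $\mathcal T=\{\im w_1>|\im w'|\}$. Both $\delta_j/\epsilon_j$ and $\epsilon_{j+1}/\delta_j$ tend to zero. So the second inequality shows that each compact subset of $\mathcal T$ lies in $\Phi_j(G)$ for large $j$.

Let $\D$ be the Lie ball. After a Cayley transform we obtain, for every $k$, a biholomorphic image $G_k$ of $G$ with
\[
\rho^{1/2}\D\subset G_k\subset\D .
\]
Since $G$ is simply connected, the Jacobian has a holomorphic power $2/p$, and $A^p(G_k)$ is isometric to $A^p(G)$. Give $A^p(G_k)$ the norm induced by the volume measure of $\D$, and repeat the proof of Theorem \ref{THM1} on this space with $\omega=g$. The estimate \eqref{eval} holds by \eqref{point} applied to $f(\rho^{1/2}\,\cdot)$. The estimate \eqref{lower} is unchanged, and \eqref{upper} holds because $G_k\subset\D$. The constant of Lemma \ref{trace} depends on the space only up to isometry, so it does not depend on $k$. We reach \eqref{key} and the same contradictions.
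\end{proof}

\section{Proof of Theorem \ref{THM3}}

We treat the three parts in turn. The final assertion then follows from Lemma \ref{Lie}.

\subsection{The case where $P$ is bounded on $L^p$.}

We reduce to diagonal operators, as is done for embeddings in \cite{LR18,FHWZ}. For strongly pseudoconvex domains, the boundedness of $P$ is proved in \cite{PS77}.

On both classes of domains, a fine lattice in an invariant metric provides a partition $(Q_j)$, points $a_j\in Q_j$, and relatively compact open sets $B_j\supset Q_j$ of bounded overlap with the following properties \cite{Zh88,AS11}. For $z,w\in B_j$, holomorphic $f$ and $1\le q<\infty$,
\[
|K(z,w)|\simeq v(Q_j)^{-1}\simeq v(B_j)^{-1},\qquad
\sup_{Q_j}|f|^q\lesssim\frac1{v(B_j)}\int_{B_j}|f|^q\,dv .
\]
Put $\mu_j=\mu(Q_j)/v(Q_j)$. Then $\widetilde\mu\gtrsim\mu_j$ on $Q_j$, and
\[
\widetilde\mu(z)\lesssim\int\frac{|K(z,w)|^2}{K(z,z)K(w,w)}\sum_j\mu_j\chi_{B_j}(w)\,d\lambda(w).
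\]
The kernel here is symmetric with integral one, so it acts contractively on $L^\kappa(d\lambda)$. Hence $\|\widetilde\mu\|_{L^\kappa(d\lambda)}\simeq\|(\mu_j)\|_{\ell^\kappa}$.

For any choice $\mathbf w=(w_j)$ with $w_j\in Q_j$, define
\[
S_{\mathbf w}f=\big(K(w_j,w_j)^{-1/p}f(w_j)\big)_j,\qquad
R_{\mathbf w}c=\sum_jc_jK(w_j,w_j)^{-1/p'}K_{w_j}.
\]
The maps $S_{\mathbf w}:A^p\to\ell^p$ are uniformly bounded. So are the maps $R_{\mathbf w}:\ell^p\to A^p$, because the adjoint of $R_{\mathbf w}$ is $P$ on $L^{p'}$ followed by the sampling map for $p'$.

Suppose first that $\mu$ is carried by finitely many $Q_j$. Choose the $w_j$ at random with laws $\mu|_{Q_j}/\mu(Q_j)$. Then $T_\mu=\mathbb E\,R_{\mathbf w}D_{\mathbf w}S_{\mathbf w}$, where $D_{\mathbf w}$ is diagonal with entries $\mu(Q_j)K(w_j,w_j)\simeq\mu_j$. Garling's theorem gives $\pi_s(T_\mu)\lesssim\|(\mu_j)\|_{\ell^\kappa}$. The general case follows by truncation, since $\kappa<\infty$.

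Conversely, with $\mathbf a=(a_j)$, the matrix of $S_{\mathbf a}T_\mu R_{\mathbf a}$ has diagonal entries $\widetilde\mu(a_j)\gtrsim\mu_j$. Averaging over conjugations by signs extracts any finite part of the diagonal without increasing $\pi_s$. Garling's theorem now gives $\|(\mu_j)\|_{\ell^\kappa}\lesssim\pi_s(T_\mu)$. This proves (1).

\subsection{The case $p\le p_\D'$.}

Let $w=\rho e$, so that $K(w,w)=k^{rg}$. By \eqref{lift}, \eqref{FK} and \eqref{poch},
\[
\|K_w\|_p^p=\big\|h(\cdot,w)^{-gp/2}\big\|_{\Hh_g}^2
=\sum_\n\frac{(gp/2)_\n^2\,d_\n}{(g)_\n(m+1)_\n}\rho^{2|\n|}\simeq\Sigma_k(\theta),
\]
where $\theta=g(p-1)-m-1$. The hypothesis $p\le p_\D'=1+m/g$ means that $\theta\le-1$. By Lemma \ref{series}, $\|K_w\|_p^p\gtrsim K(w,w)^{p-1}\log k$.

Let $\mu^{(k)}=\delta_w/K(w,w)$. Its Berezin transform has norm at most one in both $L^1(d\lambda)$ and $L^\infty$. Testing on $K_w^{2/p}$ gives
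\[
\|T_{\mu^{(k)}}\|_{A^p\to A^p}\ge K(w,w)^{-1/p'}\|K_w\|_p\gtrsim(\log k)^{1/p}.
\]
If $T_\mu$ were bounded for every $\mu=\sum c_k\mu^{(k)}$ with $0\le c\in\ell^1$, the closed graph theorem would bound these norms uniformly. This proves (2).

\subsection{The case $p\ge p_\D$.}

Here $\D=\D_0$ and $g=2m+2$. We abbreviate $h(z,z)$ to $h$.

\begin{lemma}\label{embed}
If $2<p<\infty$ and $\tau>\max\{(4m+2)/p,\ m+2/p\}$, then
\[
\|h^{\tau/2}F\|_{L^p(d\lambda)}\lesssim\|F\|_{\Hh_\tau}.
\]
\end{lemma}

\begin{proof}
The inequality holds for $p=2$ and $\tau>2m+1$, where $\Hh_\tau$ is a weighted Bergman space. It holds for $p=4$ and $\tau>m+\frac12$, because $\|F^2\|_{\Hh_{2\tau}}\le\|F\|_{\Hh_\tau}^2$ by the product rule for reproducing kernels. It holds for $p=\infty$ and $\tau>m$ by the reproducing property.

Every pair $(1/p,\tau)$ in the statement lies on a segment joining two pairs of these kinds. For a polynomial $F$, put $F^\zeta=\sum_\n\nn^{(\zeta-\tau)/2}F_\n$. By \eqref{poch}, $\|F^\zeta\|_{\Hh_{\re\zeta}}\simeq\|F\|_{\Hh_\tau}$ on each vertical line with $\re\zeta>m$. Interpolation of the analytic family $h^{\zeta/2}F^\zeta$ proves the inequality for polynomials, and Fatou's lemma extends it to $\Hh_\tau$.
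\end{proof}

Set $\beta=1/p'$ and $\tau=2m/p'$. Since $p\ge3+2/m$, we have $\tau p/2=m(p-1)\ge g$ and $m(p-2)>2$. So Lemma \ref{embed} applies. Let $\mu^{(k)}$ be the measure with density $h(z/\rho,z/\rho)^\beta$ on $\rho\D$ and zero elsewhere. A change of variables and \eqref{FK} give
\begin{equation}\label{diag}
T_{\mu^{(k)}}f=c_\beta^{-1}\rho^{2d}\sum_\n\rho^{2|\n|}\frac{(g)_\n}{(g+\beta)_\n}f_\n .
\end{equation}
Write the right side as $F(\rho\,\cdot)$. Since $\tau+2\beta=2(m+1)/p'$, it follows from \eqref{poch} and Lemma \ref{HL} that
\[
\|F\|_{\Hh_\tau}\simeq\|f(\rho\,\cdot)\|_{\Hh_{\tau+2\beta}}\lesssim\|f(\rho\,\cdot)\|_{L^{p'}(S)} .
\]
On $\rho\D$ we have $h\ge k^{-r}$. Hence, by Lemma \ref{embed},
\[
\|T_{\mu^{(k)}}f\|_p\lesssim k^{r(\frac\tau2-\frac gp)}\|h^{\tau/2}F\|_{L^p(d\lambda)}
\lesssim k^{r(\frac\tau2-\frac gp)}\|f(\rho\,\cdot)\|_{L^{p'}(S)} .
\]
Together with \eqref{point} and domination, this gives
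\begin{equation}\label{Tupper}
\pi_{p'}(T_{\mu^{(k)}})\lesssim k^{rm/p'}.
\end{equation}

Next apply \eqref{diag} to $K_z$. Because $(g)_\n^2/(g+\beta)_\n\simeq(g-\beta)_\n$, we find
\[
\widetilde{\mu^{(k)}}(z)\simeq h(z,z)^g\,h(\rho z,\rho z)^{\beta-g}.
\]
Now use \eqref{moment} with $t=gp'-1$ and $\omega=gp'$, and then Lemma \ref{series}:
\begin{equation}\label{Tlower}
\int_\D\big(\widetilde{\mu^{(k)}}\big)^{p'}d\lambda\simeq\Sigma_k(-1)\gtrsim k^{rm}\log k .
\end{equation}
Choose $k_j$ with $2^{-j}(\log k_j)^{1/p'}\to\infty$, and put $\mu=\sum_j2^{-j}k_j^{-rm/p'}\mu^{(k_j)}$. This measure is finite. By \eqref{Tupper}, $T_\mu$ is $p'$-summing. By \eqref{Tlower} and positivity, $\widetilde\mu\notin L^{p'}(d\lambda)$. This proves (3) and completes the proof of Theorem \ref{THM3}.

\section{Further Remarks}

An atomic decomposition with linear coefficients factors the identity of a space through a sequence lattice. For $p>p_*$, Theorem \ref{THM1} rules this out for every choice of atoms and every choice of lattice. On Lie balls of growing dimension, $p_*$ tends to $3$ for Bergman spaces and to $2$ for Hardy spaces. Thus for every $p>2$ there is a symmetric domain whose Hardy space $H^p$ has no unconditional basis.

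We have proved sharpness only for the unweighted Bergman spaces of Lie balls. By Lemma \ref{LP}, $A^p$ is isomorphic to $\ell^p$ whenever $p\ge2$ and $P$ is bounded on $L^p$. So the range of boundedness conjectured in \cite{BBGRS10} implies that $p_\D$ is the exact threshold on every domain of tube type.

Three questions are not settled here. Does $A^p$ have an unconditional basis at the endpoint $p=p_\D$? Is $H^p$ isomorphic to $L^p[0,1]$ for some $p\ne2$ with $1<p<p_*$? And which condition on $\mu$ replaces \eqref{HW} in the ranges where Theorem \ref{THM3} shows that it fails?

\end{document}
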